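# The minimax rate of extreme quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for estimating the tail index and the extreme quantiles of a heavy-tailed response given a covariate. Let ν be the entropy exponent of the dependence on the covariate (ν = d/s for smoothness s in dimension d), and let ρ be the second-order exponent of the tail. Existing estimators need about $\epsilon^{-2-\nu-1/\rho}$ observations to reach accuracy ε. We show that this is optimal when the second-order term is only assumed to be uniformly smooth in the covariate. When it also decays in the smoothness norm, as it does in the standard families, the optimal number is $\epsilon^{-2-\max(\nu,1/\rho)}$, up to a logarithm when ν = 1/ρ. The problem is then only as hard as the harder of ordinary regression and tail estimation without covariates. We find all the intermediate rates, on arbitrary covariate spaces. For Hölder classes we also give a fully data-driven estimator with pointwise and uniform guarantees, and we prove that the usual local estimators are polynomially suboptimal.

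## 1. Introduction

Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)\in E\times(0,\infty)$. Let $q(\beta|x)$ be the level exceeded by $Y$ with probability β given $X=x$. For heavy tails, $q(\beta|x)$ grows like $\beta^{-\gamma(x)}$ as $\beta\to0$. The aim is to estimate the tail index $\gamma(x)$, and $q(\beta|x)$ for β of order $1/n$ or smaller.

### Previous results

Each half of this problem has a known optimal rate.

* For regression with smoothness $s$ in dimension $d$, the rate is $n^{-1/(2+\nu)}$ with $\nu=d/s$ (Stone [18]; Yang and Barron [20] for general entropy).
* Without covariates, if the Pareto approximation above level $q(\alpha)$ has error $O(\alpha^\rho)$, the rate is $n^{-1/(2+1/\rho)}$ (Hall and Welsh [12], Drees [6]). Adapting to ρ replaces $n$ by $n/\log\log n$ (Carpentier and Kim [3], Boucheron and Thomas [2]).

For the combined problem, Gardes and Girard [7] proved asymptotic normality of kernel versions of the Hill and Weissman [19] estimators on semi-metric spaces. They left open the choice of bandwidth and threshold, and uniform convergence. In Euclidean space, kernel estimators are studied in [4] and uniform rates in [10]. Daouia, Stupfler and Usseglio-Carleve [5] optimise the rate over the tuning parameters.

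These methods use one bandwidth $h$ and exceedance probabilities of one order α. Up to logarithms, their error is $h^s+\alpha^\rho+(n\alpha h^d)^{-1/2}$. The minimum of this expression is of order
$$
n^{-r_0},\qquad 1/r_0=2+\nu+1/\rho. \tag{1}
$$
Splines behave in the same way. For a single-index model with $k$ exceedances, Yoshida [22, Theorem 2] bounds the mean squared error by $k^{-2s/(2s+1)}+(k/n)^{2\rho}$, which balances to (1) with $d=1$. Extremes can be pooled across covariate values in location-scale models [9], but there the tail index is constant.

To my knowledge, (1) is the best known rate for a nonparametric tail index under a second-order bound, and the minimax rate has not been determined.

### What is new

The minimax rate depends on a third exponent $\kappa\in[0,\rho]$, the decay rate of the second-order term *in the smoothness norm*. The rate is $n^{-r}$, where
$$
\boxed{\ \frac1r=2+\nu+\frac{(1-\kappa\nu)_+}{\rho}\ } \tag{2}
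$$
with a logarithmic correction when $\kappa\nu=1$.

For $\kappa=0$ this is (1). For $\kappa=\rho$, which covers the Burr, Fréchet and generalized Pareto families with smooth parameters, it is
$$
\max\{n^{-1/(2+\nu)},\ n^{-1/(2+1/\rho)}\}.
$$
For example, with $d=3$, $s=2$ and $\rho=1/2$, the rate improves from $n^{-2/11}$ to $n^{-1/4}$. This is the optimal rate even without a covariate.

The estimator writes γ as a sum of increments between successive thresholds and smooths each increment at its own resolution. Increments at low thresholds need fine resolution, and data there are plentiful. Increments at high thresholds have little data, but they are small in the smoothness norm and can be averaged over large regions.

This telescoping principle is that of sparse grids [17] and multilevel Monte Carlo [8]. It cannot be applied directly, because pooling responses over a large region recovers only the heaviest tail in that region. We make the problem linear with the Rockafellar–Uryasev formula [16]. The first-order insensitivity of that formula to the quantile is familiar from expected shortfall regression [13].

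## 2. Model and results

Let μ be the law of $X$ on a measurable space $E$. Let $\mathcal B$ be a convex, symmetric set of measurable functions $E\to[-1,1]$ that contains the constant 1 and is compact in the supremum norm. Let $\|\cdot\|$ be the norm with unit ball $\mathcal B$. Put
$$
Z=\log Y,\qquad Q(t,x)=\log q(e^{-t}|x).
$$
We may write $Z=Q(T,X)$, with $T$ standard exponential and independent of $X$.

**The model.** Fix $M\ge2$, $\rho>0$ and $0\le\kappa\le\rho$. The class $\mathcal P(\rho,\kappa)$ consists of the conditional laws such that, for $t\ge1$,
$$
Q(t,x)=Q(1,x)+\int_1^t\{\gamma(x)+\eta(u,x)\}\,du,
$$
where η is jointly measurable and
$$
\|Q(1,\cdot)\|\le M,\qquad \|\gamma\|\le M,\qquad 1/M\le\gamma+\eta\le M,
$$
$$
\|\eta(t,\cdot)\|_\infty\le Me^{-\rho t},\qquad \|\eta(t,\cdot)\|\le Me^{-\kappa t}.
$$
Nothing is assumed for $t<1$, and η need not have an asymptotic expansion. Assumption (A.2) of [7] bounds the Lipschitz constant of the second-order term uniformly in the level. It is the survival-function analogue of $\kappa=0$.

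**Examples with $\kappa=\rho$.** Let $Y=e^{b(X)}\xi^{\gamma(X)}$, where $\|b\|,\|\gamma\|<\infty$ and $\inf\gamma>0$. Let ξ be independent of $X$, with $Q_\xi'(t)=1+O(e^{-\rho t})$ bounded away from zero on $[1,\infty)$. Then $\eta(t,x)=\gamma(x)(Q'_\xi(t)-1)$, so $\kappa=\rho$ for a suitable $M$. This includes the Pareto and Fréchet families.

For $s$-Hölder norms the property is much more general. Suppose the law depends on $x$ through a parameter $\vartheta(x)$ in a compact box, with $s$-Hölder coordinates. Suppose $Q(1)$, γ and $\eta(t)$ are smooth in ϑ, and $\gamma+\eta$ is bounded away from zero. If $|\eta|\le Ce^{-\rho_0t}$ and each ϑ-derivative of η grows at most polynomially in $t$, then the law belongs to $\mathcal P(\rho,\rho)$ for every $\rho<\rho_0$, for a suitable $M$. Indeed, with $j=\lceil s\rceil$, composition and interpolation give
$$
\|g\circ\vartheta\|\le C\|g\|_{C^j}\le C_k\|g\|_\infty^{1-j/k}\|g\|_{C^k}^{j/k},
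$$
and we take $g=\eta(t,\cdot)$ and $k$ large. This covers the Burr survival function $(1+y^\tau)^{-\omega}$, where $\eta=\gamma/(e^{t/\omega}-1)$, and the generalized Pareto law, where $\eta=\gamma/(e^{\gamma t}-1)$.

**Targets.** To treat quantiles and the tail index together, put
$$
G_t=Q(t,\cdot)/t,\qquad G_\infty=\gamma .
$$
An error ε in $G_t$ is an error $\epsilon\log(1/\beta)$ in $\log q(\beta|\cdot)$, where $\beta=e^{-t}$. Fix $A>1/(1+2\rho)$ and put $t_n=A\log n$. We consider all $t\in[t_n,\infty]$. The choice $A=1$ is always allowed and covers every $\beta\le1/n$.

A rate $\varepsilon_n$ is **attained** if some estimator has error $O_P(\varepsilon_n)$, simultaneously for all $t\in[t_n,\infty]$ and uniformly over $\mathcal P(\rho,\kappa)$.

It is a **lower bound** if there is $c>0$ with the following property. For all large $n$, every $t\in[t_n,\infty]$ and every estimator of $G_t$, some law in the class gives error at least $c\varepsilon_n$ with probability at least $1/4$.

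### Arbitrary covariates

Let $H_\infty(\epsilon)$ and $H_\mu(\epsilon)$ be the logarithms of the ε-covering numbers of $\mathcal B$ in the supremum norm and in $L^1(\mu)$.

**Theorem 1.** *Suppose $H_\infty(\epsilon)\le K\epsilon^{-\nu}$ for all $\epsilon>0$, where $\nu>0$. Measure errors in $L^1(\mu)$, and define $r$ by (2).*

*(a) The rate $n^{-r}$ is attained if $\kappa\nu\ne1$, and $n^{-r}\log n$ is attained if $\kappa\nu=1$. The estimator does not use μ, and the bound is uniform in μ.*

*(b) If also $H_\mu(\epsilon)\ge\epsilon^{-\nu}/K$ for all small ε, then $n^{-r}$ is a lower bound.*

Part (a) needs no small-ball condition. For instance, let $X$ be any random continuous curve $[0,1]\to[0,1]$, and let $\mathcal B$ consist of the functionals $x\mapsto\int_0^1g(u,x(u))\,du$ with $g$ in the $s$-Hölder unit ball. Then (a) applies with $\nu=2/s$.

### Hölder classes

For the remaining theorems, assume that closed balls satisfy
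$$
h^d/K\le\mu(B(x,h))\le Kh^d\qquad(x\in E,\ 0<h\le1), \tag{3}
$$
and put $\nu=d/s$. We consider two settings.

* **(M)** $(E,\mathsf d)$ is a semi-metric space of diameter at most 1. (The triangle inequality holds, but distinct points may be at distance zero.) Here $d>0$ is real, $0<s\le1$, and $\|f\|$ is $\|f\|_\infty$ plus the $s$-Hölder constant of $f$.
* **(C)** $E=[0,1]^d$ with the supremum distance, $s>0$ is arbitrary, and $\|\cdot\|$ is the usual $s$-Hölder norm. The estimators use local polynomials of a fixed degree $p\ge\lceil s\rceil-1$.

**Theorem 2 (exact pointwise rate).** *At every $x_0\in E$, the following rate is attained and is a lower bound:*
$$
\varepsilon_n=\begin{cases}n^{-r},&\kappa\nu\ne1,\\ n^{-r}(\log n)^{1-r},&\kappa\nu=1.\end{cases}
$$

This also settles how far one can extrapolate. For $\beta_n\le1/n$, the quantile $q(\beta_n|x_0)$ can be estimated with uniformly vanishing relative error if and only if $\varepsilon_n\log(1/\beta_n)\to0$.

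**Theorem 3 (adaptation and uniformity).** *Section 5.3 gives an explicit estimator that depends only on a number λ and, in setting (C), on $p$. There is a constant $C_0$, depending on the class, such that for $C_0\log\log n\le\lambda\le(\log n)^2$ it attains at every $x_0$ the rate*
$$
(\lambda/n)^r\quad(\kappa\nu\neq1),\qquad (\lambda/n)^r\log n\quad(\kappa\nu=1).
$$
*For $\lambda=(\log n)^2$, a discretised version attains this rate in the supremum norm over $E$.*

With $\lambda=(\log\log n)^2$, the estimator requires no knowledge of $s,\rho,\kappa,M,K$, or of the exponent $d$ in (M).

**Theorem 4 (local estimators are suboptimal).** *There is $c>0$ such that the following hold for every deterministic $h\in(0,1]$. Each bound holds with probability at least $1/4$ under some law in $\mathcal P(\rho,\rho)$.*

*(a) An estimator of $\gamma(x_0)$ that uses $Y_i$ only when $X_i\in B(x_0,h)$ has error at least $c(1+nh^d)^{-\rho/(1+2\rho)}$.*

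*(b) In setting (C), let μ be uniform and let $x_0$ be the centre of the cube. An estimator that depends only on the unordered collection $\{Y_i:X_i\in B(x_0,h)\}$ has error at least $cn^{-r_0}$.*

By (a), when $\kappa=\rho<1/\nu$, no estimator with a shrinking window attains the minimax rate. Also by (a), any local estimator whose window satisfies the usual bias condition $h^s=O(\text{rate})$ is limited to (1). Part (b) removes that condition for the estimators of [7] with a flat kernel. So the improvement over (1) requires a different kind of estimator.

### Conventions

Write $\Lambda=\log n$ and $\theta=1/(2+\nu)$. Constants $c,C$ depend only on the fixed parameters, and $n$ is large. In the upper bounds we use up to three independent blocks of $n$ observations, which affects only constants.

We use Bernstein's inequality in the following form [1, Theorem 2.10]. If the $\xi_i$ are independent and $\sum_i\mathbb E|\xi_i|^k\le\frac{k!}{2}vb^{k-2}$ for all $k\ge2$, then
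$$
\mathbb P\Big(\Big|\sum_i(\xi_i-\mathbb E\xi_i)\Big|\ge\sqrt{2vy}+by\Big)\le2e^{-y}.
$$
Hence the largest absolute value of $J$ such centred sums has expectation at most $C(\sqrt{v\log 2J}+b\log 2J)$.

## 3. Reduction to a sequence of regressions

### 3.1 The decomposition

For integers $\ell\ge2$ define
$$
S_\ell(x)=\int_0^\infty Q(\ell+u,x)e^{-u}\,du,\qquad \Delta_\ell=S_\ell-2S_{\ell-1}+S_{\ell-2},
$$
with the convention $S_0=S_1=0$. Thus $S_\ell$ is the conditional expected shortfall of $Z$ at exceedance probability $e^{-\ell}$.

**Lemma 1.** *We have $\|Q(t,\cdot)\|\le2Mt$ for $t\ge1$, and*
$$
\|\Delta_\ell\|_\infty\le Ce^{-\rho\ell},\qquad\|\Delta_\ell\|\le Ce^{-\kappa\ell}.
$$
*For $3\le L\le\Lambda$ and $t\in[t_n,\infty]$,*
$$
\Big\|G_t-\sum_{\ell=2}^L(1-\ell/t)\Delta_\ell\Big\|_\infty\le C(e^{-\rho L}+e^{-\rho t}). \tag{4}
$$

*Proof.* The set $\mathcal B$ is convex, and it is compact for the topology of pointwise convergence. So it contains all averages of its elements, and the norm of an integral is at most the integral of the norms. This gives the bound on $\|Q(t,\cdot)\|$, and hence the bounds on $\Delta_2$ and $\Delta_3$.

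For $\ell\ge3$,
$$
S_\ell-S_{\ell-1}=\gamma+\int_0^\infty\!\!\int_0^1\eta(\ell-1+u+v,\cdot)\,e^{-u}\,dv\,du .
$$
Taking differences gives the bounds on $\Delta_\ell$ for $\ell\ge4$.

Put $b=Q(1,\cdot)-\gamma+\int_1^\infty\eta(u,\cdot)\,du$. Uniformly in $x$,
$$
Q(t,\cdot)=b+\gamma t+O(e^{-\rho t}),\qquad S_\ell=b+\gamma(\ell+1)+O(e^{-\rho\ell}).
$$
Summation by parts gives
$$
\sum_{\ell=2}^L(t-\ell)\Delta_\ell=S_L+(t-L-1)(S_L-S_{L-1})=b+\gamma t+O((t+L)e^{-\rho L}).
$$
Divide by $t$. The case $t=\infty$ follows by taking the limit. ∎

All our estimators have the form
$$
\hat G_t=\sum_{\ell}(1-\ell/t)\hat\Delta_\ell. \tag{5}
$$

### 3.2 Pseudo-responses

Put
$$
\phi_\ell(u,z)=u+e^\ell(z-u)_+,\qquad R_\ell(u,x)=\mathbb E[\phi_\ell(u,Z)\mid X=x]-S_\ell(x).
$$

**Lemma 2.** *Let $\ell\ge2$ and $v=|u-Q(\ell,x)|$.*

*(a) Within distance $1/M$ of $Q(\ell,x)$, the conditional density of $Z$ lies between $ce^{-\ell}$ and $Ce^{-\ell}$.*

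*(b) For every $u$, $R_\ell(u,x)\ge c\min(v,v^2)$.*

*(c) If $u\ge Q(\ell,x)-1/M$, then $R_\ell(u,x)\le Cv^2$ and, for all $k\ge1$,*
$$
\mathbb E[\{e^\ell(Z-u)_+\}^k\mid X=x]\le e\,k!\,M^ke^{(k-1)\ell}.
$$

*Proof.* The density at $Q(t,x)$ is $e^{-t}/\partial_tQ(t,x)$. The neighbourhood in (a) lies between $Q(\ell-1,x)$ and $Q(\ell+1,x)$. This proves (a).

The function $R_\ell(\cdot,x)$ is convex, with right derivative $1-e^\ell\mathbb P(Z>u\mid x)\le1$. The function and its derivative vanish at $Q(\ell,x)$. By (a), its second derivative lies between $c$ and $C$ almost everywhere within $1/M$ of that point. These facts give (b) and the first part of (c).

Finally, $u\ge Q(\ell-1,x)$ implies $(Z-u)_+\le M(T-\ell+1)_+$, which gives the moment bound. ∎

Given pilot estimates $\tilde Q_\ell$ of $Q(\ell,\cdot)$ built from other data, define
$$
W_\ell=\phi_\ell(\tilde Q_\ell(X),Z),\qquad W_0=W_1=0,\qquad U_\ell=W_\ell-2W_{\ell-1}+W_{\ell-2}. \tag{6}
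$$
Write $U_{i\ell}$ for the value of $U_\ell$ at observation $i$. For a good pilot, Lemma 2 shows that $U_\ell$ has variance $O(e^\ell)$ and regression function $\Delta_\ell$, up to the *square* of the pilot error.

### 3.3 Allocating the error among levels

From (2) and $\kappa\le\rho$,
$$
r\le\theta,\qquad r\le\rho/(1+2\rho). \tag{7}
$$
For a number $m\in[n/\Lambda^2,n\Lambda]$, to be specified in each proof, put
$$
L=\lfloor(r/\rho)\log m\rfloor,\qquad a_\ell=\big(e^{(1-\kappa\nu)\ell}/m\big)^\theta\quad(2\le\ell\le L).
$$
The number $a_\ell$ will be the error at level ℓ. It satisfies
$$
me^{-\ell}a_\ell^2=(a_\ell e^{\kappa\ell})^{-\nu},\qquad a_\ell\le m^{-r}\le e^{-\rho L}\le e^{-\kappa\ell}. \tag{8}
$$
The identity is a rearrangement of the definition. The bound $a_\ell\le m^{-r}$ is immediate if $\kappa\nu\ge1$. If $\kappa\nu<1$, it follows from $(1-\kappa\nu)r/\rho=1-r/\theta$, which also gives $a_L\asymp m^{-r}$. Since the sequence is geometric,
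$$
\sum_{\ell=2}^La_\ell\asymp
\begin{cases}a_2\asymp m^{-r},&\kappa\nu>1,\\ a_L\asymp m^{-r},&\kappa\nu<1,\\ \Lambda m^{-r},&\kappa\nu=1.\end{cases} \tag{9}
$$
By (7), $L\le\Lambda$ and $1-L/t_n\ge c$, and the right side of (4) is $O(m^{-r})$.

### 3.4 A universal threshold for the pilot

The pilot only needs accuracy
$$
\delta=n^{-r/2}/\Lambda,
$$
because then the total remainder $\Lambda\delta^2$ is $o(n^{-r})$. One threshold achieves this for all parameter values. Put
$$
\ell_1=\lfloor\Lambda/2-\sqrt\Lambda\rfloor,\qquad\epsilon_1=(e^{\ell_1}/n)^\theta.
$$
Then $\epsilon_1\le n^{-\theta/2}e^{-\theta\sqrt\Lambda}$ and $e^{-\rho\ell_1}\le Cn^{-\rho/2}e^{\rho\sqrt\Lambda}$. Since $r\le\theta$ and $r<\rho$, for every fixed $C$ and all large $n$,
$$
\Lambda^C(\epsilon_1+e^{-\rho\ell_1})\le\delta. \tag{10}
$$

We estimate $Q(\ell,\cdot)$ directly by some $\bar Q_\ell$ for $\ell\le\ell_1$. For $\ell_1<\ell\le\Lambda$ we use Weissman extrapolation:
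$$
\bar Q_\ell=\bar Q_{\ell_1}+(\ell-\ell_1)(\bar Q_{\ell_1}-\bar Q_{\ell_1-1}). \tag{11}
$$
The true $Q$ satisfies (11) up to $O(\Lambda e^{-\rho\ell_1})$. So, by (10), errors at most $\Lambda^C\epsilon_1$ for $\ell\le\ell_1$ give errors at most δ for all $\ell\le\Lambda$. This holds both pointwise and in $L^2(\mu)$.

## 4. Proof of Theorem 1(a)

Take $m=n$. For a function $u$, write $\mathcal R_\ell(u)=\int R_\ell(u(x),x)\,d\mu(x)$.

**Lemma 3.** *Let $2\le\ell\le\Lambda$, and let $\mathcal N$ be a finite set of functions bounded by $C\Lambda$. Let $\hat u$ minimise $\sum_i\phi_\ell(u(X_i),Z_i)$ over $u\in\mathcal N$ on one block. With probability at least $1-2/n$,*
$$
\mathcal R_\ell(\hat u)\le3\min_{\mathcal N}\mathcal R_\ell+C\Lambda e^\ell(\log|\mathcal N|+\Lambda)/n .
$$

*Proof.* Fix $u\in\mathcal N$. Put $v=|u(X)-Q(\ell,X)|$ and $R=R_\ell(u(X),X)$. Since $v\le C\Lambda$, Lemma 2(b) gives
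$$
v^2\le C\Lambda R. \tag{12}
$$
Let $\xi_u=\phi_\ell(u(X),Z)-\phi_\ell(Q(\ell,X),Z)$. Then $\xi_u=\pm(v-\zeta)$, where the sign depends only on $X$ and $0\le\zeta\le e^\ell v$. Since $\mathbb E[\xi_u|X]=R$, we have $\mathbb E[\zeta|X]\le R+v$. Hence
$$
\mathbb E[\xi_u^2|X]\le2v^2+2e^\ell v(R+v).
$$
With (12), this yields
$$
|\xi_u|\le C\Lambda e^\ell,\qquad\mathbb E\xi_u^2\le C\Lambda e^\ell\,\mathcal R_\ell(u). \tag{13}
$$
Apply Bernstein's inequality with $y=\log|\mathcal N|+\Lambda$. With probability at least $1-2/n$, the sample mean of every $\xi_u$ differs from $\mathcal R_\ell(u)$ by at most $\mathcal R_\ell(u)/2+C\Lambda e^\ell y/n$. Comparing $\hat u$ with a minimiser of $\mathcal R_\ell$ proves the lemma. ∎

All nets in this section are minimal nets for the supremum norm. Lemma 3 is used at most $2\Lambda$ times, and we work on the event that it holds each time.

**Step 1: a pilot in $L^2$.** For $\ell\le\ell_1$, apply Lemma 3 on the first block to an $\epsilon_1$-net of $2M\Lambda\mathcal B$, and call the result $\bar Q_\ell$.

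The net has log-cardinality at most $C\Lambda^\nu\epsilon_1^{-\nu}$, and $e^{\ell_1}\epsilon_1^{-\nu}/n=\epsilon_1^2$. By Lemmas 1 and 2(c), it contains a function with $\mathcal R_\ell\le C\epsilon_1^2$. So Lemma 3 and (12) give $\|\bar Q_\ell-Q(\ell,\cdot)\|_{L^2(\mu)}\le\Lambda^C\epsilon_1$.

Extend by (11), and then truncate to $[-M\Lambda,M\Lambda]$, an interval that contains the true values. By Section 3.4,
$$
\|\bar Q_\ell-Q(\ell,\cdot)\|_{L^2(\mu)}\le\delta\qquad(2\le\ell\le L).
$$

**Step 2: repairing the pilot.** An $L^2$ bound is not enough, because a small set on which the pilot is much too low could supply most of the exceedances. We therefore apply Lemma 3 on the second block to the candidates
$$
\max\{\bar Q_\ell,\ g-1/(2M)\},
$$
where $g$ ranges over a $1/(2M)$-net of $2M\Lambda\mathcal B$. Call the result $\tilde Q_\ell$.

This set has log-cardinality at most $C\Lambda^\nu$. For some $g$, the function $g-1/(2M)$ lies between $Q(\ell,\cdot)-1/M$ and $Q(\ell,\cdot)$. The corresponding candidate is at least $Q(\ell,\cdot)-1/M$, and at every point it is no farther from $Q(\ell,\cdot)$ than $\bar Q_\ell$ is. By Lemma 2(c), it has $\mathcal R_\ell\le C\delta^2$. Since $e^L/n\le n^{-2r}$ by (7), Lemma 3 gives
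$$
\mathcal R_\ell(\tilde Q_\ell)\le C\delta^2\qquad(2\le\ell\le L). \tag{14}
$$

**Step 3: estimating the increments.** Condition on the first two blocks, and form (6) on the third. Since $R_\ell\ge0$, (14) gives
$$
\|\mathbb E[U_\ell|X=\cdot]-\Delta_\ell\|_{L^1(\mu)}\le C\delta^2. \tag{15}
$$

If the true quantiles were used in (6), then $U_\ell$ would be a bounded term plus at most three terms controlled by Lemma 2(c). Using $\tilde Q$ adds at most three terms controlled by (13) and (14). Thus, for $k\ge2$,
$$
\mathbb E|U_\ell|^k\le k!\,Ce^\ell(C\Lambda e^\ell)^{k-2}. \tag{16}
$$

We use a minimum distance estimator of the type introduced by Yatracos [21]. Let $\mathcal N_\ell$ be an $a_\ell$-net of the ball $Ce^{-\kappa\ell}\mathcal B$ given by Lemma 1. By (8),
$$
\log|\mathcal N_\ell|\le CH,\qquad H:=ne^{-\ell}a_\ell^2\ge1.
$$
Let $\mathcal S=\{\operatorname{sign}(g-g'):g,g'\in\mathcal N_\ell\}$, and let $\mathbb P_n$ denote the average over the third block. Define $\hat\Delta_\ell$ as a minimiser over $f\in\mathcal N_\ell$ of
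$$
D(f)=\max_{\varsigma\in\mathcal S}\big|\mathbb P_n[(U_\ell-f(X))\varsigma(X)]\big| .
$$

Let Ξ be the largest absolute deviation of these averages from their expectations, over all $f$ and ς. There are at most $|\mathcal N_\ell|^3$ of them, so (16) gives
$$
\mathbb E\,\Xi\le C\big(\sqrt{e^\ell H/n}+\Lambda e^\ell H/n\big)=C(a_\ell+\Lambda a_\ell^2)\le Ca_\ell .
$$

Choose $f_*\in\mathcal N_\ell$ within $a_\ell$ of $\Delta_\ell$. By (15), $D(f_*)\le a_\ell+C\delta^2+\Xi$. Taking $\varsigma=\operatorname{sign}(\hat\Delta_\ell-f_*)$ gives
$$
\|\hat\Delta_\ell-f_*\|_{L^1(\mu)}\le D(f_*)+D(\hat\Delta_\ell)+2\Xi\le2D(f_*)+2\Xi .
$$
Hence $\mathbb E\|\hat\Delta_\ell-\Delta_\ell\|_{L^1(\mu)}\le C(a_\ell+\delta^2)$.

Use (5) with $2\le\ell\le L$. Its coefficients lie in $[0,1]$, so (4), (9) and Markov's inequality complete the proof. ∎

## 5. Upper bounds for Hölder classes

### 5.1 Local fitting

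Let $\mathcal H=\{2^{-j}:0\le j\le\Lambda^2\}$. For a given block, let $N(x,h)$ be the number of covariates in $B(x,h)$. Call $h\in\mathcal H$ *admissible at level ℓ* if $N(x,h)\ge\Lambda^3e^\ell$.

Let $\mathcal V$ be the constants in setting (M), and the polynomials of degree at most $p$ in setting (C). Write $\|\cdot\|_B$ for the supremum norm on a ball $B$. For every $f$ of finite norm and every $x$, Taylor's formula gives $V\in\mathcal V$ with
$$
V(x)=f(x),\qquad\|f-V\|_{B(x,h)}\le C\|f\|h^s. \tag{17}
$$

We divide each ball into *cells*. In (M), the ball is its only cell. In (C), the ball is a box with sides between $h$ and $2h$, and we divide it into $k^d$ congruent boxes. By equivalence of norms on $\mathcal V$, a fixed $k$ ensures the following property:

> (∗) For every $V\in\mathcal V$, there are a cell of $B$ and a sign such that $\pm V\ge\|V\|_B/2$ on that cell.

**Lemma 4.** *With probability at least $1-1/n$, the following holds for all $x\in E$ and $h\in\mathcal H$ such that $nh^d\ge\Lambda^2$ or $N(x,h)\ge\Lambda^3$. Every cell of $B(x,h)$ contains at least $cnh^d$ covariates, and $N(x,h)\le Cnh^d$.*

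*Proof.* Each cell contains a ball of radius $c_1h$, for a constant $c_1\le1$. For each $h$ with $nh^d\ge\Lambda^2$, choose a maximal $c_1h/2$-separated subset of $E$. By (3), it has at most $Ch^{-d}\le Cn$ points.

Consider the balls of radii $c_1h/2$ and $2h$ around these points. By Chernoff's bound, each count is within a factor 2 of its mean, except with probability $2e^{-c\Lambda^2}$. Take a union bound. Every cell contains one of the small balls, and every $B(x,h)$ lies in one of the large balls. This proves the claim when $nh^d\ge\Lambda^2$.

If $nh^d<\Lambda^2$, compare with the smallest $h'\in\mathcal H$ such that $n(h')^d\ge\Lambda^2$. This gives $N(x,h)\le C\Lambda^2<\Lambda^3$, so there is nothing to prove. ∎

From now on, condition on the covariates of two blocks and assume that both satisfy Lemma 4.

For $(x,h)$ as in that lemma, let $w_i(x,h)$ be the weights that give the value at $x$ of the least-squares fit from $\mathcal V$ on $B=B(x,h)$. They vanish outside $B$ and reproduce $\mathcal V$. Moreover,
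$$
|w_i(x,h)|\le C/N(x,h). \tag{18}
$$
Indeed, $w_i=V_x(X_i)/N$, where $V_x\in\mathcal V$ represents evaluation at $x$ for the empirical inner product on $B$. By (∗) and Lemma 4,
$$
c\|V_x\|_B^2\le N^{-1}\sum_{X_i\in B}V_x(X_i)^2=V_x(x)\le\|V_x\|_B,
$$
which proves (18).

We select bandwidths by the intersection-of-intervals form [11] of Lepski's method [15].

**Selection rule.** Suppose intervals $I_h=[\hat f(h)-\sigma(h),\hat f(h)+\sigma(h)]$ are given for the admissible $h$. Find the largest admissible $\hat h$ such that $\bigcap_{h\le\hat h}I_h$ is nonempty. Return the point of this intersection closest to zero. Return zero if no $h$ is admissible.

The rule has two properties.

* **(S1)** If $h_*$ is admissible and $f\in I_h$ for all admissible $h\le h_*$, then the output is within $2\sigma(h_*)$ of $f$. Indeed, $\hat h\ge h_*$, so both numbers lie in $I_{h_*}$.
* **(S2)** If every $I_h$ meets $[-a,a]$, then the output lies in $[-a,a]$. Indeed, the selected intersection has left endpoint at most $a$ and right endpoint at least $-a$.

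### 5.2 The pilot and the upper bound in Theorem 2

On the first block, for $\ell\le\ell_1$ and admissible $h$, let $\hat V$ minimise
$$
F(V)=\frac1N\sum_{X_i\in B(x,h)}\phi_\ell(V(X_i),Z_i),\qquad N=N(x,h),
$$
over $\mathcal V$. This is ordinary local quantile regression. Apply the selection rule to the values $\hat V(x)$, with $\sigma(h)=\Lambda\sqrt{e^\ell/N}$. Extend to $\ell\le\Lambda$ by (11), and call the result $\tilde Q_\ell(x)$. This pilot uses no unknown parameter.

**Lemma 5.** *With probability at least $1-1/n$, we have $|\tilde Q_\ell(x)-Q(\ell,x)|\le\delta$ for all $2\le\ell\le\Lambda$ and all covariates $x$ of the second block.*

*Proof.* Fix $x$ and $\ell\le\ell_1$. Let $h_*$ be the largest element of $\mathcal H$ not exceeding $c_2(e^\ell/n)^{1/(2s+d)}$, for a small constant $c_2$. Then $nh_*^de^{-\ell}\asymp(n/e^\ell)^{2\theta}\ge n^\theta$. So $h_*$ is admissible and $\sigma(h_*)\le C\Lambda\epsilon_1$.

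Fix an admissible $h\le h_*$. Write $B=B(x,h)$ and $\sigma=\sigma(h)$, and note that $\sigma\le\Lambda^{-1/2}$. Let $V_0$ be the approximation (17) to $Q(\ell,\cdot)$. Given any $c_1\in(0,1)$, we can take $c_2$ small enough that
$$
\|V_0-Q(\ell,\cdot)\|_B\le C\Lambda h^s\le c_1\sigma .
$$

Put $u_i=V_0(X_i)$ and $\chi_i=1-e^\ell\mathbf 1\{Z_i>u_i\}$. Knight's identity [14] reads
$$
\phi_\ell(u_i+v,Z_i)-\phi_\ell(u_i,Z_i)=v\chi_i+e^\ell\int_0^v\big(\mathbf 1\{Z_i>u_i\}-\mathbf 1\{Z_i>u_i+y\}\big)\,dy .
$$
The last term is nonnegative. Let $V\in\mathcal V$ have $\|V\|_B=\sigma$, and take the cell $J$ and the sign given by (∗). Then
$$
F(V_0+V)-F(V_0)\ge\frac1N\sum_{X_i\in B}V(X_i)\chi_i+\frac{e^\ell\sigma}{4N}\,\#\{i:X_i\in J,\ 0<\pm(Z_i-u_i)<\sigma/4\}. \tag{19}
$$

By Lemmas 2(a) and 4, the count has mean at least $cNe^{-\ell}\sigma\ge c\Lambda^2$. The number of cells and signs is bounded. So, except with probability $Ce^{-c\Lambda^2}$, the second term of (19) is at least $c_0\sigma^2$ for all such $V$. The constant $c_0$ does not depend on $c_1$.

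For the first term, note that
$$
|\mathbb E\chi_i|\le Cc_1\sigma,\qquad|\chi_i|\le e^\ell,\qquad\mathbb E\chi_i^2\le Ce^\ell.
$$
Use as a basis of $\mathcal V$ the constant 1 in (M), and the monomials rescaled to $B$ in (C). The basis functions are bounded by 1 on $B$, and the coefficients of $V$ are $O(\sigma)$. Apply Bernstein's inequality to each basis function with deviation $c_1\sigma$. Except with probability $Ce^{-cc_1^2\Lambda^2}$, the first term of (19) is then at least $-Cc_1\sigma^2$ for all such $V$.

Choose $c_1$ with $Cc_1<c_0$. Then $F(V_0+V)>F(V_0)$ whenever $\|V\|_B=\sigma$. By convexity, $\|\hat V-V_0\|_B<\sigma$, and therefore $Q(\ell,x)\in I_h$.

Take a union bound over the $O(n\Lambda^3)$ triples $(x,\ell,h)$. Property (S1) gives error at most $C\Lambda\epsilon_1$ for $\ell\le\ell_1$. Section 3.4 completes the proof. ∎

Now condition also on the first block, and assume the conclusion of Lemma 5. On the second block, form (6) and put
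$$
\hat\Delta_\ell(x;h)=\sum_iw_i(x,h)U_{i\ell}.
$$
The vectors $(U_{i\ell})_\ell$ are independent across $i$. By Lemma 2,
$$
|\mathbb EU_{i\ell}-\Delta_\ell(X_i)|\le C\delta^2,\qquad\mathbb E|U_{i\ell}|^k\le k!\,C^ke^{(k-1)\ell}. \tag{20}
$$
Together with (17), (18) and Lemma 1, this gives
$$
|\mathbb E\hat\Delta_\ell(x;h)-\Delta_\ell(x)|\le C(e^{-\kappa\ell}h^s+\delta^2),\qquad|\mathbb E\hat\Delta_\ell(x;h)|\le C(e^{-\rho\ell}+\delta^2). \tag{21}
$$

Define the bandwidth for level $\ell\le L$ by
$$
h_\ell=(a_\ell e^{\kappa\ell})^{1/s}=\big(e^{(1+2\kappa)\ell}/m\big)^{1/(2s+d)}.
$$
It increases geometrically in ℓ. By (8),
$$
h_\ell\le1,\qquad e^{-\kappa\ell}h_\ell^s=a_\ell=\sqrt{e^\ell/(mh_\ell^d)}. \tag{22}
$$

**Proof of the upper bound in Theorem 2.** Take $m=n$ if $\kappa\nu\ne1$, and $m=n\Lambda$ if $\kappa\nu=1$. In both cases $\sum_\ell a_\ell\asymp\varepsilon_n$ by (9).

Use (5) with $2\le\ell\le L$ and $\hat\Delta_\ell=\hat\Delta_\ell(x_0;h)$, where $h$ is $h_\ell$ rounded down to $\mathcal H$. Lemma 4 applies because $nh_\ell^d\ge m^{2r}/\Lambda$. By (4), (21) and (22), the bias is $O(\varepsilon_n)$, uniformly in $t$.

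For $\ell\le\ell'$, only observations in the smaller ball contribute to the covariance of $\hat\Delta_\ell$ and $\hat\Delta_{\ell'}$. By (18), (20), (22) and the Cauchy–Schwarz inequality,
$$
|\operatorname{Cov}(\hat\Delta_\ell,\hat\Delta_{\ell'})|\le\frac{Ce^{(\ell+\ell')/2}}{nh_{\ell'}^d}=C\,\frac mn\,a_\ell a_{\ell'}\Big(\frac{h_\ell}{h_{\ell'}}\Big)^{d/2}.
$$
The last factor decays geometrically in $\ell'-\ell$. Hence both $\sum_\ell\hat\Delta_\ell$ and $\sum_\ell(\ell/\Lambda)\hat\Delta_\ell$ have variance at most
$$
C\frac mn\sum_\ell a_\ell^2\le C\varepsilon_n^2 .
$$
Every $\hat G_t$ with $t\ge t_n$ is a linear combination of these two sums with bounded coefficients. Chebyshev's inequality completes the proof. ∎

### 5.3 The adaptive estimator and the proof of Theorem 3

For each $2\le\ell\le\Lambda$, apply the selection rule to the estimates $\hat\Delta_\ell(x;h)$, with
$$
\sigma_\ell(h)=\sqrt{\lambda e^\ell/N(x,h)}.
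$$
Call the result $\hat\Delta_\ell(x)$, and use (5) with all these levels. No threshold has to be chosen: by (S2), levels that are too high contribute almost nothing.

For the analysis, take $m=n/\lambda$. For admissible $h$ we have $\sigma_\ell(h)\le1$. So (18), (20) and Bernstein's inequality show that, except with probability $C\Lambda^3e^{-c\lambda}$,
$$
|\hat\Delta_\ell(x;h)-\mathbb E\hat\Delta_\ell(x;h)|\le\sigma_\ell(h)/2\quad\text{for all $\ell$ and all admissible $h$.} \tag{23}
$$
The exceptional probability tends to zero if $C_0$ is large enough. Assume (23).

*Levels $\ell>L$.* Each $I_h$ contains $\mathbb E\hat\Delta_\ell(x;h)$. By (21) and (S2), $|\hat\Delta_\ell(x)|\le C(e^{-\rho\ell}+\delta^2)$. The coefficients in (5) are bounded, so these levels contribute $O(m^{-r})$ in total.

*Levels $\ell\le L$.* For admissible $h$, Lemma 4 and (22) give
$$
\sigma_\ell(h)\asymp u(h):=a_\ell(h_\ell/h)^{d/2}.
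$$
Let $h_*$ be the largest $h\in\mathcal H$ with $u(h)\ge C_1(a_\ell+\delta^2)$, where $C_1>1$ is a large constant. Then $h_*<h_\ell\le1$, and
$$
u(h_*)\le2^{d/2}C_1(a_\ell+\delta^2)\le n^{-r/2}.
$$
Thus $nh_*^de^{-\ell}=\lambda/u(h_*)^2\ge n^r$, and $h_*$ is admissible.

For admissible $h\le h_*$, (21) bounds the bias by $C(a_\ell+\delta^2)$. This is at most $\sigma_\ell(h)/2$ if $C_1$ is large, so $\Delta_\ell(x)\in I_h$. By (S1),
$$
|\hat\Delta_\ell(x)-\Delta_\ell(x)|\le C(a_\ell+\delta^2).
$$
Summing over ℓ and using (4) and (9) proves the pointwise claim.

*Uniformity.* Take $\lambda=\Lambda^2$. Compute the estimator on a finite set $E_n$, and extend it to $E$ by taking the value at a nearest point of $E_n$. In (M), let $E_n$ be the covariates of the second block. In (C), let $E_n$ be the grid of mesh $1/n$.

Since $|E_n|$ is polynomial in $n$, (23) holds simultaneously on $E_n$ with probability tending to one. Moreover, $\|G_t\|\le2M$. The extension therefore adds an error $O((\Lambda^2/n)^{s/d})$ in (M), by Lemma 4, and $O(n^{-\min(s,1)})$ in (C). Both are $O(n^{-r})$. ∎

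## 6. Lower bounds

All the lower bounds perturb the Pareto law $P_0$, for which $Q(t,x)=t$.

**Lemma 6.** *Let $I$ be a finite set of integers $\ell\ge2$, and let $f_\ell\ge0$ for $\ell\in I$. Define $P_f$ by*
$$
Q(t,x)=t+\sum_{\ell\in I}(t-\ell)_+f_\ell(x),\qquad t>0 .
$$
*(a) We have $P_f\in\mathcal P(\rho,\kappa)$ provided that, for all $t\ge1$,*
$$
\sum_{\ell\in I,\ \ell\ge t}\|f_\ell\|_\infty\le e^{-\rho t},\qquad\sum_{\ell\in I,\ \ell\ge t}\|f_\ell\|\le e^{-\kappa t}.
$$
*(b) The Kullback–Leibler divergence between the conditional laws satisfies*
$$
\mathrm{KL}\big(P_f(\cdot|x),P_0(\cdot|x)\big)\le C\sum_{\ell\in I}e^{-\ell}f_\ell(x)^2.
$$
*(c) For $\max I\le t\le\infty$, we have $G_t=1+\sum_{\ell\in I}(1-\ell/t)f_\ell$.*

*Proof.* Here $\gamma=1+\sum_\ell f_\ell$ and $\eta(t,\cdot)=-\sum_{\ell\ge t}f_\ell$. Parts (a) and (c) follow, using $M\ge2$.

For (b), fix $x$ and put $g(t)=\sum_{\ell<t}f_\ell(x)$. At $z=Q(t,x)$, the density of $Z$ is $e^{-t}/(1+g(t))$ under $P_f$ and $e^{-z}$ under $P_0$. Since $\mathbb E[Q(T,x)-T]=\mathbb Eg(T)$, the divergence equals
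$$
\mathbb E[g(T)-\log(1+g(T))]\le\tfrac12\mathbb Eg(T)^2=\tfrac12\sum_{\ell,\ell'}e^{-\max(\ell,\ell')}f_\ell(x)f_{\ell'}(x).
$$
Write $e^{-\max(\ell,\ell')}=e^{-\ell/2}e^{-\ell'/2}e^{-|\ell-\ell'|/2}$ and use $2ab\le a^2+b^2$. ∎

We use the standard two-point argument. If two laws of the data have divergence at most $1/2$, then their total variation distance is at most $1/2$ by Pinsker's inequality. Under one of the two laws, any estimator then errs by at least half the distance between the targets, with probability at least $1/4$.

**Proof of the lower bound in Theorem 2.** Take $m$ as in the upper bound, and put
$$
I=\{2\}\ \text{ if }\kappa\nu>1,\qquad I=\{L\}\ \text{ if }\kappa\nu<1,\qquad I=\{2,\dots,L\}\ \text{ if }\kappa\nu=1 .
$$
Let $\psi_h:E\to[0,1]$ be supported in $B(x_0,h)$, with $\psi_h(x_0)=1$ and $\|\psi_h\|\le Ch^{-s}$. In (M), take $\psi_h=(1-\mathsf d(\cdot,x_0)/h)_+$. In (C), rescale a smooth bump. Put $f_\ell=c_1a_\ell\psi_{h_\ell}$.

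By (8) and (22),
$$
\|f_\ell\|_\infty\le c_1e^{-\rho L},\qquad\|f_\ell\|\le Cc_1e^{-\kappa\ell}.
$$
We have $(L-t+1)e^{-\rho L}\le Ce^{-\rho t}$ for $t\le L$. Also, $\kappa>0$ whenever $I$ has more than one element. So Lemma 6(a) applies if $c_1$ is small.

By Lemma 6(b), (3) and (22), the divergence for $n$ observations is at most
$$
Cc_1^2\,n\sum_{\ell\in I}e^{-\ell}a_\ell^2h_\ell^d=Cc_1^2\,|I|\,n/m .
$$
This is at most $1/2$ for small $c_1$. By Lemma 6(c) and (9), the values of $G_t(x_0)$ under $P_f$ and $P_0$ differ by at least $c\sum_{\ell\in I}a_\ell\asymp\varepsilon_n$, for every $t\ge t_n$. ∎

**Proof of Theorem 1(b).** Take $m=n$. Let $\ell=2$ if $\kappa\nu\ge1$, and $\ell=L$ otherwise, so that $a_\ell\asymp n^{-r}$. Put $\epsilon=c_2a_\ell e^{\kappa\ell}$ for a small constant $c_2$. By (8), $\epsilon\le c_2$.

For a small constant $c_1$, a maximal $c_1\epsilon$-separated subset of $\mathcal B$ in $L^1(\mu)$ has log-cardinality at least $(K+1)\epsilon^{-\nu}$. On the other hand, $\mathcal B$ is covered by at most $\exp(K\epsilon^{-\nu})$ supremum-norm balls of radius ε. So one of these balls contains separated functions $g_1,\dots,g_J$ with $\log J\ge\epsilon^{-\nu}\ge\log4$.

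Apply Lemma 6 with $I=\{\ell\}$ to each of the functions
$$
f^{(j)}=c_3e^{-\kappa\ell}(g_j-g_1+2\epsilon).
$$
They satisfy $0\le f^{(j)}\le4c_3a_\ell\le4c_3e^{-\rho\ell}$ and $\|f^{(j)}\|\le4c_3e^{-\kappa\ell}$. Hence the resulting laws belong to $\mathcal P(\rho,\kappa)$ if $c_3\le1/4$.

For small $c_3$, (8) shows that each law has $n$-sample divergence from $P_0$ at most
$$
Cc_3^2\,ne^{-\ell}a_\ell^2\le Cc_3^2\,\epsilon^{-\nu}\le\tfrac14\log J .
$$
By Fano's inequality, every test between these laws has maximal error probability at least $3/4-\log2/\log J\ge1/4$. By Lemma 6(c), their targets $G_t$ are $ca_\ell$-separated in $L^1(\mu)$. The lower bound follows. ∎

**Proof of Theorem 4.** (a) Take $I=\{\ell\}$ with
$$
\ell=2+\Big\lceil\frac{\log(1+nh^d)}{1+2\rho}\Big\rceil,
$$
and let $f_\ell$ be the constant $c_1e^{-\rho\ell}$. Then $P_f\in\mathcal P(\rho,\rho)$. The estimator sees the covariates and the responses in the window. The divergence for these data is at most $Cc_1^2nh^de^{-(1+2\rho)\ell}$, which is at most $1/2$ for small $c_1$. The two tail indices differ by $c_1e^{-\rho\ell}$, which proves (a).

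(b) Take $I=\{2\}$. Compare $f_2=c_1h^s\psi_{h/8}$ with its translate by $(h/3,0,\dots,0)$. For small $c_1$, both laws belong to $\mathcal P(\rho,\rho)$.

Both supports lie inside the window and inside the cube. Since μ is uniform, the pooled responses have exactly the same distribution under the two laws. The values of $\gamma(x_0)$ differ by $c_1h^s$. Together with (a), this gives the lower bound
$$
c\max\{h^s,\ (1+nh^d)^{-\rho/(1+2\rho)}\}.
$$
If $h^s\le n^{-r_0}$, then $nh^d\le n^{r_0(2+1/\rho)}$. So the maximum is at least $cn^{-r_0}$ for every $h$. ∎

## 7. Scope

Some restriction on complexity is necessary for functional covariates. Let $X$ be Brownian motion on $[0,1]$ with the supremum distance, and define the model with the bounded Lipschitz norm, whose unit ball is not compact. For $h=(\log n)^{-1/2}$, the classical bound $\mu(B(0,h))\le Ce^{-\pi^2/(8h^2)}$ gives $n\mu(B(0,h))\to0$. The perturbation $f_2=ch\psi_h$ is then undetectable, yet it changes $\log q(1/n|0)$ by an amount of order $\sqrt{\log n}$. So Lipschitz assumptions alone do not permit uniformly consistent estimation of this quantile.

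The results concern heavy tails, and the regularity assumption applies to all upper quantiles, not only to γ. Theorem 1 leaves a logarithmic gap on the line $\kappa\nu=1$, and its estimator uses the class parameters and a search over nets. The estimators of Theorems 2 and 3 require only local quantile regression and local least squares. Their constants were chosen for the proofs, and I make no claim about finite-sample performance.
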